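\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}

\mainmatter

\title{A Short Proof of the Efficient PTAS for the Maximum Traveling Salesman Problem in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Efficient PTAS for Max TSP}
\institute{}
\maketitle

\begin{abstract}
The maximum traveling salesman problem (Max~TSP) asks for a heaviest Hamiltonian cycle in a complete weighted graph.
Shenmaier proved that, in a metric space of doubling dimension $dim$, it has a $(1-\varepsilon)$-approximation algorithm with running time $O\big(2^{(2/\varepsilon)^{2dim+1}}+n^3\big)$.
We give a short proof of this theorem.
The cycles of an optimal cycle cover are merged greedily, and the losses are charged, by the pigeonhole principle, to the distances from a median of the input points.
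The argument also improves the running time to $O\big(2^{(4/\varepsilon)^{dim+1}}+n^3\big)$ and the relative error attainable in cubic time from $O\big(n^{-1/(2dim+1)}\big)$ to $O\big(n^{-1/(dim+1)}\big)$.
\end{abstract}

\section{Introduction}
We study the following problem.\medskip

\noindent\textbf{Metric Max~TSP.}
For a set of $n\ge 3$ points of a metric space, specified by their pairwise distances, find a longest cycle that visits each point exactly once.\medskip

\noindent\textbf{Related work.}
In general metrics, the problem can be approximated within a factor of $7/8$ \cite{Kowalik} and is APX-hard, as follows from \cite{PY}.
It is NP-hard even in three-dimensional Euclidean space \cite{Barvinok}.
Cubic-time algorithms whose relative error vanishes as $n$ grows are known for Euclidean spaces \cite{Serdyukov} and normed spaces \cite{Shen2014} of fixed dimension.

Shenmaier \cite{Shen2021} obtained an efficient polynomial-time approximation scheme (EPTAS), with running time $O\big(2^{(2/\varepsilon)^{2dim+1}}+n^3\big)$, for all metrics of doubling dimension at most $dim$.
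His proof reserves two edges in each cycle of an optimal cycle cover and glues cycles along reserved edges while the relative loss is small.
Two geometric lemmas bound the number of cycles that remain, and a second procedure, due to Serdyukov (see \cite{BGS}), merges them.
A separate $5/6$-approximation algorithm handles large $\varepsilon$.

The work closest to ours is his later analysis \cite{Shen2022} of the greedy patching heuristic, which always merges two cycles in the cheapest way (for the minimum TSP, see \cite{Karp,Glover}).
That analysis fixes a ball around a shortest edge of the cover and shows by an exchange argument that the cycles outside the ball have only long edges.
It then splits the merges into three types, using two parameters, and estimates each type.
The resulting relative error is $(7/3+o(1))\,n^{-1/(2dim+1)}$.\medskip

\noindent\textbf{Our contributions.}
We give a shorter analysis of the same heuristic.
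It yields all three theorems of \cite{Shen2021}, including their constants, and replaces the exponent $2dim+1$ by $dim+1$.

The new idea is to let the ball depend on the number of cycles.
Let $r_1\ge\dots\ge r_n$ be the distances from a median $o$ to the input points.
A cycle has at least three vertices, so fewer than $j$ cycles of a cover can avoid the ball of radius $r_{3j}$ around $o$.
If the cover has sufficiently many other cycles, two of them pass close to each other inside this ball and can be merged at a loss that is a small fraction of $r_{3j}$ (Lemma~\ref{lem2}).
These losses are easy to add up, since $r_1+\dots+r_n$ is at most the optimum.
No edges are reserved, no exchange argument is needed, and distant cycles require no separate estimate.

The other ingredients are known, and we include their short proofs.
Remark~\ref{rem1} is the standard packing bound.
Both estimates of Lemma~\ref{lem1} appear in \cite{Shen2022}, and the first one goes back to Serdyukov (see \cite{BGS}).
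Sums of distances from a median have been compared with maximum matchings in \cite{FM}, and a ball of fixed radius around a median is used for diversity maximization in doubling metrics in \cite{Cevallos}.
As in \cite{Shen2021}, small instances are solved exactly.

\section{Basic definitions and properties}
Let $V$ be the set of input points.
We write $|xy|$ for the distance between $x$ and $y$, and $B(x,r)$ for the closed ball with center $x$ and radius $r$.
Throughout the paper, the underlying space has \emph{doubling dimension at most $dim$}: each ball is contained in a union of at most $2^{dim}$ balls of half its radius.
We assume that $dim\ge 1$.
Otherwise, each ball lies in a single ball of half its radius, so all distances are zero and every solution is optimal.

\begin{remark}\label{rem1}
Let $\delta\in(0,1)$.
Among any more than $(4/\delta)^{dim}$ points of a ball of radius $r$, some two are at distance at most $\delta r$.
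To see this, take the integer $i$ with $2/\delta\le 2^i<4/\delta$.
Halving $i$ times covers the ball by at most $(4/\delta)^{dim}$ balls of radius $r/2^i\le\delta r/2$, and one of them contains two of the points.
\end{remark}

A \emph{cycle cover} is a partition of $V$ into cycles, each with at least three vertices.
The weight of an edge is the distance between its ends, and the weight of a set of edges is the sum of their weights.
Let $W$ be the maximum weight of a cycle cover.
A Hamiltonian cycle is itself a cycle cover, so the optimum of Max~TSP is at most $W$.

\begin{definition}
Let $aa'$ and $bb'$ be edges of different cycles of a cover.
The \emph{patch} on these edges deletes them and inserts the heavier of the pairs $\{ab,a'b'\}$ and $\{ab',a'b\}$, which merges the two cycles into one.
Its \emph{loss} is the weight deleted minus the weight inserted.
\end{definition}

\begin{lemma}\label{lem1}
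The loss of the patch on $aa'$ and $bb'$ is at most $\min\{|aa'|,\,2|ab|\}$.
\end{lemma}

\begin{proof}
The two pairs together weigh $(|ab|+|ab'|)+(|a'b|+|a'b'|)\ge 2|bb'|$.
So the heavier one weighs at least $|bb'|$, which gives the first bound.
The second follows from $|aa'|\le|ab|+|a'b|$ and $|bb'|\le|ab|+|ab'|$.
\qed
\end{proof}

Let $o\in V$ be a \emph{median}, that is, a point minimizing $\sum_{v\in V}|ov|$.
List the distances $|ov|$, $v\in V$, as $r_1\ge\dots\ge r_n$.
In a uniformly random cyclic order of $V$, the successor of each point is uniform among the other $n-1$ points.
The expected weight of this Hamiltonian cycle is at most $W$, so
\begin{equation}\label{star}
W\ \ge\ \frac{1}{n-1}\sum_{x\in V}\sum_{v\in V}|xv|\ \ge\ r_1+\dots+r_n.
\end{equation}

\begin{lemma}\label{lem2}
Let $\delta\in(0,1)$ and $K=\lfloor(4/\delta)^{dim}\rfloor$.
Every cycle cover with $K+j$ cycles, $j\ge 1$, has a patch with loss at most $2\delta r_{3j}$.
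\end{lemma}

\begin{proof}
Each cycle has at least three vertices, so $3j\le n$.
Fewer than $3j$ points of $V$ lie outside $B(o,r_{3j})$, so fewer than $j$ cycles avoid this ball.
Hence at least $K+1$ cycles have a vertex in it; choose one such vertex from each.
By Remark~\ref{rem1}, two of the chosen vertices $a,b$ satisfy $|ab|\le\delta r_{3j}$.
Apply Lemma~\ref{lem1} to an edge of the cover at $a$ and an edge of the cover at $b$.
\qed
\end{proof}

The only results we use without proof are two classical algorithms.

\begin{fact}\label{fact1}
In a complete undirected weighted graph on $n$ vertices, a maximum-weight cycle cover can be found in time $O(n^3)$ {\rm\cite{Gabow}}, and a maximum-weight Hamiltonian cycle can be found by dynamic programming in time $O(n^22^n)$ {\rm\cite{Bellman,Held}}.
\end{fact}

\section{Algorithms}
We analyze the greedy patching heuristic in the form given in \cite{Shen2022}.
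It has no parameters: $o$, $\delta$ and $dim$ occur only in its analysis.\medskip

\noindent\textbf{Algorithm~${\cal A}$.}\smallskip

\noindent\emph{Input}: the pairwise distances between the points of $V$.
\emph{Output}: a Hamiltonian cycle on $V$.\smallskip

\noindent\emph{Step~{\rm 1}}:
Compute a cycle cover of weight $W$.\smallskip

\noindent\emph{Step~{\rm 2}}:
While the cover has at least two cycles, perform a patch of minimum loss.
Return the last cycle.

\begin{theorem}\label{th1}
Algorithm~${\cal A}$ runs in time $O(n^3)$.
For every $\delta\in(0,1)$, its output has weight at least $(1-err)W$, where
$$err=\min\Big\{\frac13,\ \frac{2\delta}{3}+\frac{(4/\delta)^{dim}}{n}\Big\}.$$
\end{theorem}

\begin{proof}
There are fewer than $n/3$ patches, and each is found by examining $O(n^2)$ pairs of edges.
Together with Fact~\ref{fact1}, this gives the running time.

Every cover has $n$ edges and weight at most $W$, so it has an edge of weight at most $W/n$.
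By Lemma~\ref{lem1}, patching this edge with an edge of another cycle loses at most $W/n$.
Thus each patch of the algorithm loses at most $W/n$, and the total loss is at most $W/3$.

Now let $K=\lfloor(4/\delta)^{dim}\rfloor$.
Each patch lowers the number of cycles by one.
So fewer than $K$ patches are applied to covers with at most $K$ cycles, and together they lose at most $KW/n$.
By Lemma~\ref{lem2} and \eqref{star}, all the other patches together lose at most
$$2\delta\,(r_3+r_6+r_9+\dots)\ \le\ \frac{2\delta}{3}\,(r_1+r_2+\dots+r_n)\ \le\ \frac{2\delta}{3}\,W.$$
Adding these two bounds completes the proof.
\qed
\end{proof}

This contains the bound $2\delta/3+(2/\delta)^{2dim}/(2n)$ of \cite[Theorem~1]{Shen2021}.
Indeed, $(4/\delta)^{dim}\le(2/\delta)^{2dim}/2$ for $\delta\le 1/2$, and $1/3<2\delta/3$ for $\delta>1/2$.

The approximation scheme \cite[Theorem~2]{Shen2021} follows at once.

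\begin{theorem}\label{th2}
For every $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximate solution of Max~TSP in a metric space of doubling dimension at most $dim$ can be found in time $O\big(2^{(2/\varepsilon)^{2dim+1}}+n^3\big)$.
The same algorithm runs in time $O\big(2^{(4/\varepsilon)^{dim+1}}+n^3\big)$.
The hidden constants are absolute.
\end{theorem}

\begin{proof}
If $\varepsilon\ge 1/3$ or $n\ge(3/\varepsilon)(4/\varepsilon)^{dim}$, run Algorithm~${\cal A}$.
Theorem~\ref{th1} with $\delta=\varepsilon$ gives $err\le\varepsilon$.
Otherwise, solve the problem exactly in time $O(n^22^n)=O(2^{4n/3})$.
In this case,
$$4n/3\ <\ (4/\varepsilon)^{dim+1}\ =\ 2\varepsilon^{dim}\,(2/\varepsilon)^{2dim+1}\ <\ (2/\varepsilon)^{2dim+1},$$
since $\varepsilon<1/3$ and $dim\ge 1$.
Both time bounds follow.
\qed
\end{proof}

Choosing $\delta$ as a function of $n$ instead, we bound the error of the heuristic itself.

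\begin{theorem}\label{th3}
In a metric space of doubling dimension at most $dim$, the relative error of Algorithm~${\cal A}$ is at most $\min\big\{1/3,\ (11/3)\,n^{-1/(dim+1)}\big\}$.
\end{theorem}

\begin{proof}
Put $\delta=4n^{-1/(dim+1)}$.
If $\delta<1$, Theorem~\ref{th1} bounds the error both by $1/3$ and by $(8/3+1)\,n^{-1/(dim+1)}$.
If $\delta\ge 1$, the stated minimum equals $1/3$, and this bound always holds.
\qed
\end{proof}

This contains the bound $(11/6)x$, where $x=n^{-1/(2dim+1)}$, of \cite[Theorem~3]{Shen2021}.
Indeed, $1/3<(11/6)x$ for $x\ge 1/4$, and $n^{-1/(dim+1)}\le x^{3/2}\le x/2$ for $x<1/4$.
In particular, the error tends to zero whenever $dim=o(\log n)$.

\section{Conclusion}
The EPTAS for Max~TSP in doubling metrics reduces to one pigeonhole argument, applied to a sequence of concentric balls whose radii sum to at most a third of the optimum.
The same argument shows that greedy patching has relative error $O\big(n^{-1/(dim+1)}\big)$.

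We have not determined whether this exponent is best possible for the heuristic.
For Euclidean space $\mathbb R^d$, Shenmaier \cite{Shen2022} conjectured the error bound $O\big(n^{-2/(d+1)}\big)$.
A proof would have to use more of the geometry than the triangle inequality and the packing bound employed here.

\end{document}
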